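\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\providecommand\ufootnote[1]{{\let\thefootnote\relax\footnote[0]{#1}}}
\newcommand{\cb}{\mathbb C}
\newcommand{\rb}{\mathbb R}
\newcommand{\lc}{\mathcal L}
\newcommand{\fc}{\mathcal F}
\newcommand{\dc}{\mathcal D}
\newcommand{\ci}{{\mathcal C}^\infty}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\opa}{\ol\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{On pseudoconvexity and the Hausdorff property\\ of Dolbeault cohomology groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
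\maketitle

\ufootnote{\hskip-0.6cm {\it A.M.S. Classification}: 32W05, 32C35, 32F10.\newline
{\it Key words}: Closed range, Dolbeault cohomology, pseudoconcave sets.}

\section{Introduction}

Let $D$ be a bounded open subset of $\cb^n$. A Dolbeault cohomology group of $D$ is Hausdorff exactly when $\opa$ has closed range in the corresponding space of forms. Pseudoconvexity is sufficient for this, both for smooth and for $L^2$ forms. The spherical shell shows that it is not necessary, but in $\cb^2$ a topological hypothesis restores the converse. Trapani \cite{Tr} proved that if $\cb^2\setminus D$ is connected and $H^{0,1}(D)$ is Hausdorff, then $D$ is pseudoconvex. Laurent-Thi\'ebaut and Shaw \cite[Theorem 3.4]{LS} obtained the same conclusion from the $L^2$ cohomology when the boundary is Lipschitz. Their theorem was extended to Lipschitz domains with holes in \cite{CLS} and \cite{FLS}. For $n\ge3$ the criteria of \cite{FLS} require the groups of degree $1,\dots,n-2$ to vanish, and not only to be Hausdorff.

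In this paper we deal with the two restrictions in the theorem of Laurent-Thi\'ebaut and Shaw, the regularity of the boundary and the dimension. We remove the first, and we determine what becomes of the theorem without the second.

The paper is arranged as follows. Section 2 contains the estimates that we need. In section 3 we prove that if $D\subset\subset\cb^2$ is the interior of its closure and $\cb^2\setminus\ol D$ is connected, then $\opa$ has closed range in $L^2$ if and only if $D$ is pseudoconvex (Corollary \ref{c2}). Nothing is assumed on the boundary, and when $D$ is not pseudoconvex the same forms show that the range is not closed in any $L^p$ space, nor in $\ci(\ol D)$. Neither hypothesis can be dropped, and it is not enough that $\cb^2\setminus D$ be connected (Proposition \ref{sharp}). The corollary comes from a criterion in $\cb^n$ which involves only $(0,1)$-forms (Theorem \ref{access}). We also show that a strictly star-shaped domain in $\cb^n$ is pseudoconvex as soon as $\opa$ has closed range in every degree (Theorem \ref{star}).

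For $n\ge3$ a connected complement does not suffice: by \cite{CS}, $\opa$ has closed range in every degree on the product of a shell in $\cb^2$ with a disc. This domain has non-trivial homology, so one expects a stronger topological hypothesis, such as contractibility, to give the right generalization. Our main result is that this fails, even under the strongest such hypothesis. For every $n\ge3$ there is a non-pseudoconvex domain in $\cb^n$ with $\ci$ boundary, whose closure is diffeomorphic to the closed ball, and on which $\opa$ has closed range in every bidegree, both for $L^2$ and for smooth forms (Theorem \ref{main}). Thus closed range characterizes pseudoconvexity among smooth balls in $\cb^n$ if and only if $n\le2$. The domain is built in section 5 from a pseudoconcave set constructed in section 4.

\section{Closed range estimates}

Let $D\subset\cb^n$ be a bounded open set. As in \cite{LS}, $H^{p,q}(D)$, $H^{p,q}_\infty(\ol D)$ and $H^{p,q}_{L^2}(D)$ denote the cohomology of smooth forms on $D$, of smooth forms on $\ol D$, and of $L^2$ forms with the maximal realization of $\opa$. The last definition also applies to the other Lebesgue spaces. A group of bidegree $(p,q)$ is a direct sum of copies of the group of bidegree $(0,q)$, so we only consider the latter. We write $\|\cdot\|_D$ for the $L^2$ norm, $A^2(D)$ for the Bergman space, and $\lc_f$ for the complex Hessian of a function $f$. When $\pa D$ is smooth, $\lc$ is its Levi form and $\mu_1\le\dots\le\mu_{n-1}$ are the eigenvalues of $\lc$.

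We first recall two vanishing theorems.

\begin{thm}\label{vanish}
Let $D\subset\subset\cb^n$, $n\ge3$, be a domain with smooth boundary, and use the metric $\lc_\varphi$, where $\varphi$ is smooth and strictly plurisubharmonic on a ball containing $\ol D$. Assume that each boundary point has a neighborhood in $\pa D$ on which one of the following holds:

(a) $\mu_1+\mu_2\ge0$;

(b) $\mu_1+\mu_2\ge\lc(e)$ for a smooth unit $(1,0)$ vector field $e$ tangent to $\pa D$.

\noindent Then $H^{0,q}_{L^2}(D)=0$ and $H^{0,q}(D)=0$ for all $q\ge2$.
\end{thm}

Both conditions imply $\mu_2\ge0$. A smooth domain whose Levi form has at most one negative eigenvalue is $2$-complete by \cite{VS}, so $H^{0,q}(D)=0$ for $q\ge2$ by \cite{AG}. Harrington and Raich \cite[Theorem 1.1]{HR} prove that $H^{0,q}_{L^2}(D)=0$, for a given $1\le q\le n-1$, if $\pa D$ carries a smooth real tangential $(1,1)$-vector $\Upsilon$ with eigenvalues in $[0,1]$, with trace different from $q$, and with $\mu_1+\dots+\mu_q\ge\lc(\Upsilon)$. (Their metric comes from an exhaustion function, which we obtain by modifying $\varphi$ away from $\ol D$.) For $q\ge2$ we get such a $\Upsilon$, of trace at most $1$, by patching $0$ and the projections on the fields $e$ with a partition of unity. In degree $n$ the $L^2$ cohomology of a bounded open set always vanishes.

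The next two lemmas concern degree one. The sets $X$ below are generalized Hartogs figures, whose smooth cohomology was computed by Chakrabarti \cite{Ch}. For product holes in the $L^2$ setting see also \cite{CLS}.

\begin{lem}\label{cross}
For $j=1,2$ let $U_j\subset V_j$ be bounded open subsets of $\cb$ such that $\|g\|_{V_j}\le C\|g\|_{U_j}$ for all $g\in A^2(V_j)$. Set $X=(U_1\times V_2)\cup(V_1\times U_2)$. There is a bounded linear map $P:L^2(X)\to A^2(V_1\times V_2)$ such that
$$\|u-Pu\|_X\le C'\|\opa u\|_X\qquad\text{for all } u\in{\rm Dom}(\opa).$$
In particular $H^{0,1}_{L^2}(X)$ is Hausdorff.
\end{lem}

\begin{proof}
By hypothesis $A^2(V_j)$ is identified with a closed subspace of $L^2(U_j)$. The orthogonal projection on it gives a bounded map $P_j:L^2(U_j)\to A^2(V_j)$ which reproduces $A^2(V_j)$. Using the Cauchy transform, a function $g$ on $V_j$ in the domain of $\opa$ is the sum of an element of $A^2(V_j)$ and a function of norm $O(\|\opa g\|_{V_j})$. Hence $\|g-P_jg\|_{V_j}\le C\|\opa g\|_{V_j}$.

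Let $P_j$ act on the $j$-th variable, and set $Pu=P_1P_2(u|_{U_1\times U_2})$. On $U_1\times V_2$ we have $u-Pu=(u-P_2u)+P_2(u-P_1u)$. The first term is bounded by the norm of $\opa u$ on $U_1\times V_2$, and the second by its norm on $V_1\times U_2$. The estimate on $V_1\times U_2$ is symmetric.
\end{proof}

In the following lemma we use a weight of the opposite sign to H\"ormander's, as Shaw \cite{Sh} does on the inner boundary of an annulus.

\begin{lem}\label{concave}
Let $D=\{\Phi<c\}$ be bounded, with $\Phi$ smooth and $d\Phi\ne0$ on $\pa D$, and let $Z\subset\ol D$ be compact. Assume that near each point of $Z\cap\pa D$ there is a smooth $(1,0)$ vector field $L$ without zeros such that $L\Phi=0$ and $\lc_\Phi(L)\le0$. Then $\|u\|_D\le C\|\opa u\|_D$ for every function $u\in{\rm Dom}(\opa)$ which vanishes outside $Z$.
\end{lem}

\begin{proof}
Let $u\in\ci(\ol D)$ be supported in a small neighborhood of a point of $Z$. If this point is in $D$, take $L=\pa/\pa z_1$. We may assume that $L=\sum l_j\pa/\pa z_j$ has Euclidean length $1$. Set $\psi=|z|^2$, $g=e^{t\psi}u$ with $t>0$, and $T=\ol L-t\ol L\psi$, with formal adjoint $T^*$. As $L$ is tangential,
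$$\|e^{t\psi}\ol Lu\|^2=\|Tg\|^2=\|T^*g\|^2+([T^*,T]g,g).$$
With $Y=\sum(\ol Ll_j)\pa/\pa z_j$ we have
$$[T^*,T]=2t+(Y+tY\psi)-(\ol Y-t\ol Y\psi)+O(1),$$
where the last term is a function independent of $t$. Now $(\ol Y-t\ol Y\psi)g=e^{t\psi}\ol Yu$, and an integration by parts gives
$$((Y+tY\psi)g,g)=-(g,e^{t\psi}\ol Yu)+\int_{\pa D}\frac{Y\Phi}{|\nabla\Phi|}|g|^2\,dS+O(\|g\|^2).$$
From $\ol LL\Phi=0$ we get $Y\Phi=-\lc_\Phi(L)\ge0$. Therefore $t\|e^{t\psi}u\|^2\le C\|e^{t\psi}\opa u\|^2$ for large $t$, with $C$ independent of $t$. By Friedrichs' lemma this extends to $u\in{\rm Dom}(\opa)$ with small support. We conclude with a partition of unity near $Z$, whose derivatives produce terms that are absorbed for large $t$.
\end{proof}

\section{Hausdorff property for domains with connected exterior}

In this section $D$ is a bounded open subset of $\cb^n$, $n\ge2$, with arbitrary boundary. To a holomorphic map $f=(f_1,f_2)$ we associate, outside its zero set, the $\opa$-closed Bochner--Martinelli form $\omega_f=|f|^{-4}(\ol f_1\,d\ol f_2-\ol f_2\,d\ol f_1)$. It satisfies
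\begin{equation}\label{bm}
f_1\omega_f=\opa\big(\ol f_2/|f|^2\big),\qquad f_2\omega_f=-\opa\big(\ol f_1/|f|^2\big).
\end{equation}
The use of this form as an obstruction to pseudoconvexity is classical (see \cite{La66} and \cite{FLS}). We will approximate it by exact forms, which avoids any duality on $D$.

\begin{defin}
Let $\fc$ be the set of polynomial maps $\cb^n\to\cb^2$ which can be joined to the constant map $(1,0)$ by a continuous path of polynomial maps of bounded degree without zeros on $\ol D$. A point is \emph{accessible} if some $f\in\fc$ vanishes there.
\end{defin}

\begin{lem}\label{approx}
If $f\in\fc$, there are a neighborhood $G$ of $\ol D$ and functions $u_j\in\dc(\cb^n)$ such that $\opa u_j\to\omega_f$ in $\ci_{0,1}(G)$.
\end{lem}

\begin{proof}
Choose $G$ on which no map of the path vanishes. Let $v$ be a current with compact support in $G$ which annihilates $\opa\dc(\cb^n)$. Among the polynomial maps of the given degree, those without zeros on $\supp v$ form an open set, on which $g\mapsto\langle v,\omega_g\rangle$ is real analytic. If $g$ is close to $(1,0)$, then $g_1$ has no zero near $\supp v$, and $\omega_g$ is exact there by \eqref{bm}. So the function vanishes on the component of $(1,0)$, which contains $f$. The Hahn--Banach theorem ends the proof.
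\end{proof}

\begin{thm}\label{access}
Assume that the accessible points are dense in $\cb^n\setminus D$ and that $D$ is not pseudoconvex. Then there is an infinite dimensional space $V$ of $(0,1)$-forms, each smooth near $\ol D$, such that

(i) every element of $V$ is a limit in $\ci_{0,1}(\ol D)$ of forms $\opa u_j$, $u_j\in\dc(\cb^n)$;

(ii) no non-zero element of $V$ is $\opa$ of a distribution on $D$.

\noindent In particular $H^{0,1}(D)$, $H^{0,1}_\infty(\ol D)$ and $H^{0,1}_{L^p}(D)$, $1\le p\le\infty$, are not Hausdorff.
\end{thm}

\begin{proof}
As $D$ is not pseudoconvex, the Cartan--Thullen theorem gives a ball $B\not\subset D$, centered at a point of $D$, on which the Taylor series of every holomorphic function on $D$ converges. There is $f\in\fc$ with a zero $x\in B$. After adding a small affine map vanishing at $x$, we may assume that $df(x)$ has rank $2$. For all small $\varepsilon\in\cb^2$, the map $g=f-\varepsilon$ is then in $\fc$ and has a zero in $B$.

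Suppose $\omega_g=\opa u$ on $D$. By \eqref{bm},
$$h_1=\ol g_1/|g|^2+g_2u,\qquad h_2=\ol g_2/|g|^2-g_1u$$
are holomorphic on $D$, and $g_1h_1+g_2h_2=1$. Their Taylor series satisfy the same identity on $B$, which is impossible. Thus $\omega_{f-\varepsilon}$ has a non-zero class in $H^{0,1}(D)$. By \eqref{bm} this class is a joint eigenvector of the multiplications by $f_1$ and $f_2$, with eigenvalue $\varepsilon$. These classes are therefore linearly independent. By Lemma \ref{approx} we can take for $V$ the span of the $\omega_{f-\varepsilon}$.
\end{proof}

\begin{cor}\label{c2}
Let $D\subset\subset\cb^2$ be open, with $D=\inte\ol D$ and $\cb^2\setminus\ol D$ connected. Then $\opa:L^2(D)\to L^2_{0,1}(D)$ has closed range if and only if $D$ is pseudoconvex. If $D$ is not pseudoconvex, all the conclusions of Theorem \ref{access} hold.
\end{cor}

\begin{proof}
The set $\cb^2\setminus\ol D$ is dense in $\cb^2\setminus D$. Any $\lambda$ in it can be moved outside $\ol D$ to $(-R,0)$ with $R$ large, and the segment from $(z_1+R,z_2)$ to $(1,0)$ consists of maps without zeros on $\ol D$. So $z-\lambda$ belongs to $\fc$ and Theorem \ref{access} applies. The converse is H\"ormander's theorem.
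\end{proof}

The corollary covers the Lipschitz domains of \cite{LS}, and more generally the inside of any compact connected topological hypersurface of $\cb^2$. Next we check that its hypotheses are needed. Let $\Delta$ be the unit disc.

\begin{prop}\label{sharp}
Let $E$ be either the segment $[0,1]$ or the closed triangle with vertices $1,\pm i/2$, and let $D=\Delta^2\setminus(\{|z_1|\le1/2\}\times E)$. Then $\cb^2\setminus D$ is connected, $D$ is not pseudoconvex, and $\opa:L^2(D)\to L^2_{0,1}(D)$ has closed range. In the first case $\cb^2\setminus\ol D$ is connected, and in the second case $D=\inte\ol D$.
\end{prop}

\begin{proof}
The topological assertions are clear, and holomorphic functions on $D$ extend to $\Delta^2$ by Cauchy's formula in $z_1$. We apply Lemma \ref{cross} with $V_1=V_2=\Delta$, $U_1=\{1/2<|z_1|<1\}$ and $U_2=\Delta\setminus E$. Its hypothesis follows from Luecking's theorem \cite{Lu}: it holds for a set $U\subset\Delta$ whenever $U$ occupies a fixed proportion of the area of $\Delta\cap\Delta'$ for all discs $\Delta'$ centered on $\pa\Delta$.
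\end{proof}

A similar use of analytic continuation gives a result in all degrees.

\begin{thm}\label{star}
Assume that $t\ol D\subset D$ for $0\le t<1$. Then for each $q\ge1$, each of the groups $H^{0,q}(D)$ and $H^{0,q}_{L^2}(D)$ is either zero or not Hausdorff. Hence $D$ is pseudoconvex if and only if $\opa$ has closed range in $L^2$ in every degree, and the same is true for smooth forms.
\end{thm}

\begin{proof}
Let $g$ be a smooth $\opa$-closed $(0,q)$-form on $sD$, $s\ge1$, and let $v$ be a current with compact support in $sD$ which annihilates the exact forms. For $t$ in a connected complex neighborhood of $[0,1]$ and $z$ near $\supp v$, write the pull-back of $g$ by $(t,z)\mapsto tz$ as $g_t+d\ol t\wedge k_t$. It is $\opa$-closed, so $\pa g_t/\pa\ol t=\opa k_t$, and $\langle v,g_t\rangle$ is holomorphic in $t$. This function vanishes for small $t$ by the Dolbeault lemma, hence also for $t=1$. Thus $g$ is a limit of exact forms in $\ci_{0,q}(sD)$.

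Taking $s=1$ gives the first assertion for $H^{0,q}(D)$. By dilation and regularization, a $\opa$-closed $L^2$ form on $D$ is an $L^2$ limit of such forms $g$ with $s>1$, which gives it for $H^{0,q}_{L^2}(D)$. Finally $D=\inte\ol D$, and for such a set the vanishing of either family of groups for all $q\ge1$ is equivalent to pseudoconvexity (see \cite[section 1]{FLS} and the references there).
\end{proof}

\section{A pseudoconcave set without continuous sections}\label{s4}

In this section $m\ge1$, $z\in\cb$ and $w=(w_1,w'')\in\cb\times\cb^{m-1}$. We construct a pseudoconcave subset of $\cb\times\cb^m$ which is a bundle of discs for large $|w|$ and has the homotopy type of this outer part. Rosay's counterexample \cite{Ro} to a Hartogs type extension problem suggested looking for such a set. Ours is a union of three families of discs. Lemma \ref{psh} is a form of the pseudoconcavity condition for such families used by Berndtsson and Ransford \cite{BR}.

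From now on $\chi$ is the smooth convex function on $\rb$ such that $\chi(t)=0$ for $t\le0$, $\chi'(t)$ is a constant multiple of $e^{t-1/t}$ for $t>0$, and $\chi(1)=1$. Thus
\begin{equation}\label{chi}
\chi''(t)=(1+t^{-2})\chi'(t),\qquad t>0.
\end{equation}

Indices $j$ are taken modulo $3$. Let $a_j=e^{2\pi ij/3}$ and $\ell_j=\{ta_j:t\ge1\}$. Set
$$p=w_1^3-1=e^{y+i\theta},\quad -\pi<\theta\le\pi,\qquad s=y^2+|w''|^2,$$
with $y=-\infty$ at the zeros of $p$. The set $\{\re p>0\}$ has three components $S_j\supset\ell_j\setminus\{a_j\}$, each mapped biholomorphically by $p$ onto the right half-plane. Fix a smooth non-increasing function $\beta$ on $[0,\pi/2]$, equal to $1$ near $0$ and to $0$ near $\pi/2$. Define a smooth function $b_j$ of $w_1\in\cb\setminus\ell_j$ by
$$b_j=a_j\ \text{ outside }S_j,\qquad b_j=a_j+\beta(|\theta|)(a_{j\pm1}-a_j)\ \text{ on }S_j\cap\{\pm\theta>0\}.$$
So $b_j$ equals $b_{j+1}$ on one bank of the slit $\ell_j$ and $b_{j-1}$ on the other.

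Fix a smooth non-increasing function $\lambda$ on $[0,\infty)$, equal to $1$ near $0$, positive on $[0,1)$ and zero on $[1,\infty)$. Let $r_0\in[1/4,1/2]$, let $\kappa\ge4\sup|\lambda'|$ be a large constant, and let $N>4\kappa$ be an integer. The function $Ny+\kappa y^2$, $y\ge-2$, extends to a smooth convex non-decreasing function $\psi$ on $\rb$ which is constant near $-\infty$. Then
$$\phi(w)=\log r_0+\psi(y)+\kappa|w''|^2+\chi(|w|^2-4)$$
is smooth and plurisubharmonic on $\cb^m$, and strictly so for $|w|>2$. We set
$$v_j=\phi(w)-\log|z-p^N\lambda(s)b_j|\quad(w_1\notin\ell_j),\qquad v=\max\{v_j:w_1\notin\ell_j\}.$$
The set $\{s\le1\}$ is compact in $\{|w|<2\}$, and $v=\phi-\log|z|$ outside it. Near a point with $w_1\in\ell_j$ the function $v_j$ agrees, on each side of the slit, with one of the other two, and can be omitted. So $v$ is locally a maximum of finitely many functions which are smooth off their poles.

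\begin{lem}\label{psh}
If $\kappa$ is large enough, independently of $r_0$, there is $k>0$ such that $e^{kv}$ is plurisubharmonic near $\{v=0\}$, and strictly so where $|w|>2$.
\end{lem}

\begin{proof}
This is clear where $s>1$. Near a point with $s\le1$, $v_j$ is the pull-back by the holomorphic map $(\xi,t)=(z/p^N,(\log p,w''))$ of
$$V(\xi,t)=\log r_0+\kappa s-\log|F|,\qquad F=\xi-b(t).$$
Here $s=(\re t_1)^2+|t''|^2$, and $b=\lambda(s)b_j$ is a smooth function of $t$ whose first and second derivatives are bounded independently of $\kappa$, $N$ and $r_0$.

Let $X=(X_0,X')\ne0$ be a complex tangent vector to $\{V=0\}$, so that $X'\ne0$ and $|F|=r_0e^{\kappa s}$. Set $\alpha=\pa F(X)/F$ and $\alpha'=\opa F(\ol X)/F$. Then $|\alpha'|\le Ce^{-\kappa s}|X'|$. Tangency means that $\alpha+\ol{\alpha'}=2\kappa\,\pa s(X')$, whence $|\alpha|\le|\alpha'|+2\kappa\sqrt s\,|X'|$. Since $\kappa\sqrt s\,e^{-\kappa s}\le\sqrt\kappa$,
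$$\lc_V(X)=\kappa\lc_s(X')+\re\big(\lc_b(X')/F+\alpha\alpha'\big)\ge\big(\kappa/2-C-C\sqrt\kappa\big)|X'|^2,$$
which is positive for large $\kappa$. By compactness, there is $k$ such that all the functions $e^{kV}$ are strictly plurisubharmonic near $\{V=0,\ s\le1\}$. It remains to pull back and take the maximum.
\end{proof}

\begin{lem}\label{nerve}
The inclusion of $O_\infty=\{v>0,\ |w|>3\}$ in $O=\{v>0\}$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Assume first that $m=1$. The open sets $O_j=\{w_1\notin\ell_j,\ v_j>0\}$ cover $O$. For a non-empty set of indices $J$, the open set $\bigcap_{j\in J}O_j$ has convex fibers over its projection $W_J$ on the $w_1$-plane, so this projection is a homotopy equivalence. We have $W_{\{j\}}=\cb\setminus\ell_j$.

For $|J|\ge2$ let $d_J(w_1)$ be the radius of the smallest closed disc containing the points $b_j$, $j\in J$. A point $w_1\notin\bigcup_{j\in J}\ell_j$ belongs to $W_J$ if and only if
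$$|y|\ge1\qquad\text{or}\qquad d_J<r_0e^{\kappa y^2}/\lambda(y^2).$$
The last quantity increases strictly from $r_0$ to $\infty$ as $|y|$ goes from $0$ to $1$. The function $d_J$ is constant on each curve $\theta={\rm const}$ issuing from the lemniscate $\Gamma=\{|p|=1\}$. Along such a curve $W_J\setminus\Gamma$ is therefore given by $|y|>y_J$, where $y_J\in[0,1)$ is a continuous function of $d_J$ which vanishes when $d_J\le r_0$. Stretching $(y_J,1]$ to $(0,1]$, we obtain a homeomorphism, equal to the identity for $|y|\ge1$, from $W_J$ onto
$$\cb\setminus\Big(\Gamma_J\cup\bigcup_{j\in J}\ell_j\Big),\qquad\Gamma_J=\{w_1\in\Gamma:d_J\ge r_0\}.$$

The curve $\Gamma$ consists of three loops through $0$, which bound petals $\Pi_j\ni a_j$. Let $J=\{j,j+1\}$. Then $d_J=(1-\beta(|\theta|))\sqrt3/2$ on $S_j\cap\{\theta>0\}$ and on $S_{j+1}\cap\{\theta<0\}$, and $d_J\ge3/4$ elsewhere. Thus $\Gamma_J$ is $\Gamma$ with two arcs removed, one ending on $\ell_j$ and one on $\ell_{j+1}$, both facing the sector between these rays. There are three components: the petal $\Pi_{j+2}$ and two unbounded ones. If $|J|=3$, two of the $b_j$ are always distinct cube roots of unity, so $d_J\ge\sqrt3/2$ and $\Gamma_J=\Gamma$. There are six components: the three slit petals $\Pi_j\setminus\ell_j$ and three unbounded ones. In each case the removed set is connected after adding $\infty$, so all components are contractible.

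By the nerve theorem \cite[Propositions 4G.1 and 4G.2]{Hat}, $O$ has the homotopy type of the complex with one $(|J|-1)$-simplex for each component of each $W_J$. It has $3$ vertices, $9$ edges and $6$ triangles. The set $W_J\cap\{|w_1|>3\}$ has $|J|$ components, all contractible, one in each unbounded component of $W_J$. So $O_\infty\subset O$ corresponds to the subcomplex formed by the unbounded components. What remains is, for each $j$, the edge $\Pi_j$ with $J=\{j+1,j+2\}$ and the triangle $\Pi_j\setminus\ell_j$. This edge is a face of this triangle and of no other. Three elementary collapses therefore retract the complex onto the subcomplex.

Now let $m>1$. The discs $\{z:v_j>0\}$ depend on $w''$ only through $|w''|$. They increase with $|w''|$, because $r_0\kappa\ge\sup|\lambda'|$ and $|b_j|\le1$, and they exhaust $\cb$. Let $O'$ be $O$ or $O_\infty$, and let $O'_0$ be its slice $w''=0$. Then $O'$ is the union of the open sets $O'_0\times\cb^{m-1}$ and $O'\cap\{w''\ne0\}$. The second fibers in open rays over $\cb^2\times S^{2m-3}$, and their intersection is $O'_0\times(\cb^{m-1}\setminus\{0\})$. By the case $m=1$, the inclusion $O_\infty\subset O$ is a homotopy equivalence on both pieces and on their intersection. Hence it is a homotopy equivalence.
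\end{proof}

\begin{prop}\label{rho}
There are smooth real functions $\rho$ on $\cb\times\cb^m$ and $\phi$ on $\cb^m$, and constants $k,\delta>0$, such that

(i) $\{\rho\ge-\delta,\ |w|\le5\}$ is compact, and $d\rho\ne0$, $\lc_\rho>0$ on $\{|\rho|\le\delta,\ |w|\le5\}$;

(ii) for $|w|\ge3$, $\rho$ is a non-decreasing function of $v=\phi(w)-\log|z|$, equal to $e^{kv}-1$ wherever one of these two numbers is in $[-\delta,\delta]$;

(iii) for $r>3$, the inclusion of the sphere $\{z=0,\ |w|=r\}$ in $\{\rho>0\}$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Changing $r_0$ adds the same constant to all the $v_j$. By Sard's theorem we can choose $r_0$ so that, for each $J$, zero is a regular value of the function $\sum_{j\in J}t_jv_j(z,w)$ of $(z,w,t)$, where $\sum t_j=1$. At a point of $\Sigma=\{v=0\}$, no convex combination of the $dv_j$ with $v_j=0$ is then zero. A partition of unity gives a smooth real vector field $X$ near $\Sigma$ with $Xv_j>0$ wherever $v=v_j=0$. For $|w|\ge2$ we can take for $X$ the inward radial field in $z$.

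Let $\tau$ be smooth and non-decreasing, with $\tau(t)=e^{kt}-1$ for $|t|\le1/2$, and locally constant for $|t|\ge1$. The function $\rho_0=\tau(v)$ is locally Lipschitz, and smooth outside the compact set $\{v\ge-1,\ s\le1\}$. Near $\Sigma\cap\{|w|\le3\}$ it is plurisubharmonic and $X\rho_0\ge c>0$ almost everywhere. Let $\eta\in\dc(\{|w|<3\})$ be equal to $1$ near $\{v\ge-1,\ |w|\le2\}$, let $\vartheta_\varepsilon$ be a mollifier, and set
$$\rho=(1-\eta)\rho_0+\eta\big(\rho_0*\vartheta_\varepsilon+\varepsilon|z|^2+\varepsilon|w|^2\big).$$
As $\varepsilon\to0$, $\rho\to\rho_0$ uniformly, and in $\mathcal C^2$ near $\supp(1-\eta)$. At the points of $\Sigma$ in this support, $\rho_0$ is strictly plurisubharmonic. So for small $\varepsilon$ we have $\lc_\rho>0$ and $X\rho>0$ on a fixed neighborhood of $\Sigma\cap\{|w|\le3\}$. This gives (i) and (ii) for small $\delta$.

In a flow collar of $\Sigma$, each integral curve of $X$ meets $\{\rho=0\}$ exactly once. Sliding along these curves gives a homeomorphism from $O$ onto $\{\rho>0\}$ which is the identity for $|w|\ge3$. Since $O_\infty$ is a bundle of discs centered at $z=0$, (iii) follows from Lemma \ref{nerve}.
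\end{proof}

\section{Cohomology in a non-pseudoconvex ball}

In this section $n=m+2\ge3$, the points of $\cb^n$ are written $(\zeta,z,w)$, and $\rho(z,w)$ is given by Proposition \ref{rho}. On $\{|\rho|\le\delta,\ |w|\le5\}$ let $\nu_1$ be the multiple of the Euclidean $(1,0)$ gradient of $\rho$ such that $\nu_1\rho=1$. Where also $|w|\ge3$, let $\nu_2=(\pa\rho/\pa z)^{-1}\pa/\pa z$. Fix $M>2/\delta$ larger than $\lc_\rho(\nu_1)$ and $\lc_\rho(\nu_2)$. Fix $R\ge2$ such that $|z|<R$ on $\{\rho\ge-\delta,\ |w|\le5\}$. We define
\begin{gather*}
h=|\zeta|^2+\chi(-M\rho),\qquad\sigma=11-10h,\\
A=|w|^2-16,\qquad B=|\zeta|^2+|z|^2-9R^2,\\
\Phi=\chi(A)+\chi(B)+\chi(\sigma),
\end{gather*}
and, for $1/2\le c\le1$,
$$D_c=\{\Phi<c\},\qquad\Omega_c=\{\chi(A)+\chi(B)<c\},\qquad D=D_1,\qquad\Omega=\Omega_1.$$
The domains $\Omega_c$ are bounded and convex. On $\ol D$ we have $|w|^2\le17$, $\sigma\le1$ and $h\ge1$. Since $\chi(2)\ge2$,
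\begin{equation}\label{loc}
\sigma\ge0,\ |w|\le5\quad\Longrightarrow\quad\rho\ge-2/M>-\delta,\quad|\zeta|<R,\quad|z|<R,\quad B<0.
\end{equation}

Set $a=M\chi'(-M\rho)$ and $b=M^2\chi''(-M\rho)$. These vanish for $\rho\ge0$ and are positive for $\rho<0$. By \eqref{chi}, $b\ge Ma$, and $a/b\to0$ as $\rho\to0^-$. We have
\begin{equation}\label{dh}
\pa h=\ol\zeta\,d\zeta-a\,\pa\rho,\qquad\lc_h=|d\zeta|^2-a\lc_\rho+b|\pa\rho|^2,
\end{equation}
and, where $B<0$,
\begin{equation}\label{LPhi}
\lc_\Phi=\lc_{\chi(A)}+100\chi''(\sigma)|\pa h|^2-10\chi'(\sigma)\lc_h.
\end{equation}

At a point of $\ol D$ with $\sigma\ge0$, the inequality $h\ge1$ forces $\zeta\ne0$ or $a>0$. So $\pa h\ne0$, and if $|w|\ge3$ then $\pa h$ has a non-zero component along $d\zeta$ or $dz$. It follows that $d\Phi\ne0$ on $\{\Phi=c,\ \sigma>0\}$. The same holds on $\{\Phi=c,\ \sigma\le0\}$ by the convexity of $\chi(A)+\chi(B)$. Thus every $D_c$ has smooth boundary.

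\begin{lem}\label{ball}
The set $\ol D$ is diffeomorphic to the closed unit ball of $\cb^n$.
\end{lem}

\begin{proof}
Let $Y$ be the part of $\pa D$ where $\zeta$ is real and positive. We claim that $Y$ is contractible. It is the union of the closed subsets $Y_1=Y\cap\{\sigma\le0\}$ and $Y_2=Y\cap\{\sigma\ge0\}$.

Let $\chi^{-1}$ be the inverse of $\chi$ on $[0,\infty)$. By \eqref{loc}, $Y_2$ is defined by $\zeta>0$, $A\le1$ and $h=h_0(w)$, where
$$h_0=\big(11-\chi^{-1}(1-\chi(A))\big)/10\in[1,11/10].$$
Forgetting $\zeta$ identifies $Y_2$ with $\{A\le1,\ \rho>-\delta_0(w)\}$, where $\delta_0=\chi^{-1}(h_0)/M\in(0,\delta)$ is continuous, and constant for $|w|\le4$. This is a manifold whose boundary, the part over $A=1$, is $Y_1\cap Y_2$. Push along a vector field transverse to the levels of $\rho$ in $[-\delta,\delta]$ and radial in $z$ near $\{|w|\ge4\}$. This shows that $\{A\le1,\ \rho>0\}\subset Y_2$ is a homotopy equivalence. By Proposition \ref{rho} (ii) and (iii), the sphere $\{z=0,\ A=1\}$ is then included by homotopy equivalences in both $Y_2$ and $Y_1\cap Y_2$. Hence $Y_2$ deformation retracts onto $Y_1\cap Y_2$, and $Y$ onto $Y_1$.

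On the other hand, $Y_1$ is the subset $\{\sigma\le0\}$ of the open hemisphere $\pa\Omega\cap\{\zeta>0\}$. By \eqref{loc}, the other points of this hemisphere have $A=1$, and they remain on $\pa\Omega$ when $\zeta$ is increased until $\sigma=0$. So $Y_1$ is a deformation retract of the hemisphere, which proves the claim.

The function $\Phi$ depends on $\zeta$ only through $|\zeta|^2$. Therefore $\ol Y$ is a compact contractible manifold with boundary $\pa D\cap\{\zeta=0\}$, and $\pa D$ is obtained from $\ol Y\times S^1$ by collapsing the circles over $\pa\ol Y$. That is, $\pa D$ is homeomorphic to
$$(\ol Y\times S^1)\cup(\pa\ol Y\times\ol\Delta)=\pa(\ol Y\times\ol\Delta).$$
It is a homology sphere, as it bounds a contractible manifold. It is simply connected by van Kampen's theorem: $\pa\ol Y$ is connected and non-empty, and the second piece kills the generator of $\pi_1(\ol Y\times S^1)$ and is generated by loops in $\pa\ol Y$, which are trivial in $\ol Y$.

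So $D$ is the inside of $\pa D$, and the Mayer--Vietoris and van Kampen theorems in $S^{2n}$ show that $\ol D$ is acyclic and simply connected. By Smale's theorem \cite[\S9, Proposition A]{Mi}, a compact contractible smooth manifold of dimension at least $6$ with simply connected boundary is diffeomorphic to a ball.
\end{proof}

Next we study the Levi form. We use the metric $\lc_\varphi$ with
$$\varphi=|\zeta|^2+|z|^2e^{-2\phi(w)}+C_0|w|^2.$$
We have
\begin{equation}\label{metric}
\lc_\varphi=|d\zeta|^2+e^{-2\phi}|dz-2z\,\pa\phi|^2+\big(C_0|dw|^2-2|z|^2e^{-2\phi}\lc_\phi\big),
\end{equation}
which is positive on a ball containing $\ol D$ if $C_0$ is large.

\begin{lem}\label{levi}
For this metric, $D$ satisfies the hypothesis of Theorem \ref{vanish}.
\end{lem}

\begin{proof}
Let $x_0\in\pa D$, and denote by $T$ the complex tangent space of $\pa D$. If $\mu_2(x_0)>0$, then (b) holds near $x_0$ for any $e$ such that $\lc(e)=\mu_1$ at $x_0$. This is the case when $\lc_\Phi$ is positive definite on a complex hyperplane at $x_0$. At boundary points with $\sigma>0$ we divide \eqref{LPhi} by $10\chi'(\sigma)$ and obtain the form
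\begin{equation}\label{QE}
Q+E,\qquad Q=a\lc_\rho-b|\pa\rho|^2,\qquad E=G+\Lambda|\pa h|^2-|d\zeta|^2.
\end{equation}
Here $G$ is a positive multiple of $\lc_{\chi(A)}\ge0$, and $\Lambda=10(1+\sigma^{-2})\ge20$. We distinguish five cases according to the values of $\sigma$, $\rho$ and $A$ at $x_0$.

\smallskip
\emph{Case 1: $\sigma<0$; or $\sigma>0$ and $\rho>0$.} In the first situation $\Phi$ is convex near $x_0$. In the second, $a=b=0$ and $|\zeta|\ge1$ at nearby boundary points, so $Q+E\ge0$. Thus (a) holds.

\smallskip
\emph{Case 2: $\sigma>0$ and $\rho<0$.} If $|\zeta|^2\ge1/2$, then $Q+E\ge9|d\zeta|^2+a\lc_\rho$ is positive definite on $\ker\pa\rho$. Otherwise $t=-M\rho$ satisfies $\chi(t)\ge1/2$, so $1/2\le t\le2$ and $\chi'(t)\ge\chi(t)/t\ge1/4$. By \eqref{chi}, $\Lambda\chi'(t)^2\ge5\chi'(t)\ge\chi''(t)$, that is, $\Lambda a^2\ge b$. Then $Q+E\ge a\lc_\rho$ is positive definite on $\ker d\zeta$.

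\smallskip
\emph{Case 3: $\sigma>0$, $\rho=0$ and $A>0$.} At $x_0$ we have $Q+E\ge G+19|d\zeta|^2$, which is positive definite on $\ker dz$.

\smallskip
\emph{Case 4: $\sigma=0$.} Then $A=1$, and the form $|dw|^2+|\pa h|^2$ has rank $n-1$ near $x_0$. So the second smallest eigenvalue of its restriction to $T$ is bounded below by a positive constant. By \eqref{LPhi}, near $x_0$,
$$\mu_1\ge-C\chi'(\sigma),\qquad\mu_2\ge C^{-1}\chi''(\sigma)-C\chi'(\sigma).$$
By \eqref{chi}, (a) holds in a smaller neighborhood.

\smallskip
\emph{Case 5: $\sigma>0$, $\rho=0$ and $A\le0$.} Then $\sigma=1$, $|\zeta|=1$ and $T=\ker d\zeta$ at $x_0$. At nearby boundary points $\Lambda$ is bounded, $\lc_\rho\ge c_0>0$ on $T$, and $|\pa h|^2\ge\frac14|d\zeta|^2-a^2|\pa\rho|^2$. Hence $E\ge-Ca^2$ on unit vectors.

Let $\nabla\rho$ be the $(1,0)$ vector dual to $\pa\rho$ in the metric \eqref{metric}, and let $e$ be its orthogonal projection on $T$, normalized to length $1$. We have $d\zeta(\nabla\rho)=0$. If $A(x_0)<0$, then $\chi(A)=0$ near $x_0$. If $A(x_0)=0$, then $\pa\rho$ is a multiple of $dz-2z\,\pa\phi$ near $x_0$ by Proposition \ref{rho} (ii), and \eqref{metric} gives $dw(\nabla\rho)=0$. In both situations $G(\nabla\rho)=0$ and $\pa\Phi(\nabla\rho)=O(a)$. Consequently
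$$e=\nabla\rho/|\nabla\rho|+O(a),\qquad E(e)=O(a^2).$$

Where $a=0$ we have $Q=0$, $E\ge0$ and $E(e)=0$, so the inequality in (b) holds. Suppose $a>0$. The orthogonal complement of $e$ in $T$ is $T\cap\ker\pa\rho$, on which $Q\ge c_0a$. Thus $\mu_2\ge c_0a-Ca^2$. If $X\in T$ is a unit vector whose component orthogonal to $e$ has length $r$, then
$$Q(X)-Q(e)=a\big(\lc_\rho(X)-\lc_\rho(e)\big)+b|\pa\rho(e)|^2r^2\ge-Car+C^{-1}br^2\ge-C'a^2/b.$$
It follows that
$$\mu_1+\mu_2-\lc(e)\ge a\,(c_0-Ca-C'a/b),$$
which is positive near $x_0$. So (b) holds.
\end{proof}

\begin{lem}\label{one}
The groups $H^{0,1}_{L^2}(D)$ and $H^{0,1}(D)$ are Hausdorff.
\end{lem}

\begin{proof}
Take $V_1=V_2=V=\{|t|<2R\}$ and $U_1=U_2=\{R<|t|<2R\}$ in Lemma \ref{cross}, and let $X$ and $P$ be the resulting set and operator in the variables $(\zeta,z)$. Let $W_c=\{w:\chi(A)<c\}$. We have $B<0$ over $V^2$, so the part of $\Omega_c$ over $V^2$ is $V^2\times W_c$. By \eqref{loc}, $X\times W_c\subset D_c$ and $\Omega_c\setminus D_c\subset\{|\zeta|,|z|<R\}$.

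Let $\eta\in\dc(V^2)$ be equal to $1$ near $\{|\zeta|,|z|\le R\}$. For a function $u\in{\rm Dom}(\opa)$ on $D_c$, apply $P$ for each fixed $w$ and set
$$\wt u=\eta\,Pu+(1-\eta)u.$$
This function is defined on all of $\Omega_c$, and the formula does not depend on $c$. Since $Pu$ is holomorphic in $(\zeta,z)$ and $P$ commutes with derivatives in $w$,
$$\opa\wt u=\eta\,P(\opa_wu)+(1-\eta)\opa u+(Pu-u)\opa\eta.$$
As $\supp\opa\eta\subset X$, Lemma \ref{cross} gives
\begin{equation}\label{e1}
\|\opa\wt u\|_{\Omega_c}\le C_c\|\opa u\|_{D_c}.
\end{equation}

The function $u-\wt u$ on $D_c$ vanishes outside $Z=\ol D_c\cap(\supp\eta\times\cb^m)$. We check the hypothesis of Lemma \ref{concave} at a point $x_0\in Z\cap\pa D_c$, where necessarily $B<0$. If $\sigma<0$ or $\rho>0$ at $x_0$, then $\Phi$ is independent of $z$ near $x_0$ and we take $L=\pa/\pa z$. Otherwise $|\rho|<\delta$ near $x_0$, and we take
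$$L=a\,\frac{\pa}{\pa\zeta}+\ol\zeta\,\nu,$$
with $\nu=\nu_1$ if $|w|<4$ at $x_0$ and $\nu=\nu_2$ if not. This field does not vanish at $x_0$, because $h\ge1$. The function $\chi(A)$ contributes neither to $L\Phi$ nor to $\lc_\Phi(L)$. By \eqref{dh},
$$Lh=0,\qquad\lc_h(L)=a^2+|\zeta|^2\big(b-a\lc_\rho(\nu)\big)\ge0.$$
So $L\Phi=0$, and $\lc_\Phi(L)\le0$ by \eqref{LPhi}. Lemma \ref{concave} and \eqref{e1} now give
\begin{equation}\label{e2}
\|u-\wt u\|_{D_c}\le C_c\|\opa u\|_{D_c}.
\end{equation}

Suppose that $\opa u_j\to f$ in $L^2_{0,1}(D)$. By \eqref{e1} and \eqref{e2} with $c=1$, $\opa\wt u_j$ converges in $L^2_{0,1}(\Omega)$ to a $\opa$-closed form $g$, and $u_j-\wt u_j$ converges in $L^2(D)$ to a function $u'$. As $\Omega$ is convex, $g=\opa u''$ with $u''\in L^2(\Omega)$. Then $f=\opa(u'+u'')$, so the range is closed.

If $\opa u_j\to f$ in $\ci_{0,1}(D)$, we use the same estimates for $c<1$. The sets $D_c$ and $\Omega_c$ are relatively compact in $D$ and $\Omega$ and exhaust them. We obtain $f=\opa(u'+u'')$ with $u',u''\in L^2_{loc}$, and $u'+u''$ is smooth because $f$ is.
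\end{proof}

Combining the three lemmas, we obtain

\begin{thm}\label{main}
For every $n\ge3$ there is a bounded domain $D\subset\cb^n$ with $\ci$ boundary such that

(i) $\ol D$ is diffeomorphic to the closed unit ball;

(ii) $D$ is not pseudoconvex;

(iii) for all $p$ and $q$, the groups $H^{p,q}_{L^2}(D)$ and $H^{p,q}(D)$ are Hausdorff, and they vanish for $q\ge2$.
\end{thm}

\begin{proof}
Assertion (i) is Lemma \ref{ball}, and (iii) follows from Theorem \ref{vanish} and Lemmas \ref{levi} and \ref{one}. For (ii), take a point with $\zeta=0$, $|w|=3$ and $\rho=-1/M$. It lies on $\pa D$, the vector $\pa/\pa\zeta$ is tangent there, and $\lc_\Phi(\pa/\pa\zeta)=-10\chi'(1)<0$.
\end{proof}

\begin{cor}
Closed range of $\opa$ in every degree, for $L^2$ forms or for smooth forms, implies pseudoconvexity for all smoothly bounded domains in $\cb^n$ with closure diffeomorphic to the ball if and only if $n\le2$.
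\end{cor}

\begin{proof}
Every domain in $\cb$ is pseudoconvex. For $n=2$ we apply Corollary \ref{c2}, and for $n\ge3$ Theorem \ref{main}.
\end{proof}

By Theorem \ref{star}, a domain with properties (ii) and (iii) cannot be strictly star-shaped. In particular it cannot be $\mathcal C^1$-close to the round ball. The Levi form of our domain is degenerate on an open subset of the boundary, and we do not know whether there is an example with real analytic boundary.

\end{document}
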